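\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tree{\mathcal{T}}
\def\Trop{Trop(Gr_m(\C^n))}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title{Trees and the branching valuations of the Pl\"ucker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Manon's construction of points on the tropical
Grassmannian. If a chain of connected reductive groups, of any types, decomposes
the Pl\"ucker algebra compatibly with its multigrading, then the decomposition
and all of its valuations come from a unique phylogenetic tree. Without this
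compatibility, branching valuations reach every point of the tropical
Grassmannian, although in general finitely many of the constructions do not suffice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We will determine which points of the tropical Grassmannian can be produced by
restricting representations along a chain of reductive groups. Fix
$2\le m\le n-2$, and let $A$ be the Pl\"ucker algebra of $Gr_m(\C^n)$, with
generators $Z_I$ for the $m$-subsets $I\subset[n]$. It has a multigrading
$A=\bigoplus_{r\in\Z^n}A_r$, in which the degree of $Z_I$ is the indicator vector
of $I$. The group $GL_n(\C)$ acts on $A$, and the matrix unit $E_{ij}$ acts as the
derivation which replaces the index $j$ by $i$.

Our valuations vanish on $\C^*$ and satisfy $v(f+g)\le\max\{v(f),v(g)\}$. Any real
valuation on $A$ gives a point $(v(Z_I))_I$ of
$\Trop\subset\R^{\binom nm}$. We use \cite{MS} for tropical geometry and
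\cite{FH} for representation theory.

\subsection{Dissimilarity vectors and tree valuations}

Speyer and Sturmfels \cite{SS} identified $Trop(Gr_2(\C^n))$ with the space of
metric trees. Pachter and Speyer \cite{PS} asked whether the $m$-dissimilarity
vector of a tree, which lists the lengths of the subtrees spanned by $m$ leaves,
lies on $\Trop$. After work of Cools \cite{C}, this was proved by Iriarte Giraldo
\cite{G}. Manon \cite{M1} then obtained it from a general construction, which
attaches valuations to any chain of reductive groups. We recall what this
construction gives for a tree. We use $GL_n(\C)$, as in \cite{M2}; Howe duality
translates to the $SL_m(\C)$ description in \cite{M1}.

A \emph{tree} $\tree$ has leaves $1,\ldots,n$ and no vertex of valence two. For an
internal edge $e$, let $S_e$ be the set of leaves which $e$ separates from $n$. Any
two of these sets are nested or disjoint, so the isotypic decompositions for the
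groups $GL(\C^{S_e})$ and the diagonal torus have a common refinement
\begin{equation}\label{treedec}
A=\bigoplus_\mu A^{\tree}_\mu,\qquad \mu=(r,(\mu_e)_e).
\end{equation}
Here $r$ is a multidegree and each $\mu_e$ is a partition. We call $\mu$ a
\emph{label}. Choose real numbers $b_i$ and
$\theta_{e,1}\ge\theta_{e,2}\ge\cdots$. The associated \emph{tree valuation} sends
$f$ to the maximum of
\begin{equation}\label{treefun}
\sum_i b_ir_i+\sum_{e}\sum_k\theta_{e,k}\,\mu_{e,k}
\end{equation}
over the labels which occur in $f$. Its tropical point is
\begin{equation}\label{treepoint}
w_I=\sum_{i\in I}b_i+\sum_e\varphi_e(|I\cap S_e|),
\end{equation}
where $\varphi_e(k)=\theta_{e,1}+\cdots+\theta_{e,k}$ is concave. We get the
$m$-dissimilarity vector when the $b_i$ are the lengths of the leaf edges,
$\varphi_e(k)$ is the length of $e$ for $0<k<m$, and $\varphi_e(m)=0$.

\subsection{Branching data}

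Consider a chain of maps of connected reductive groups over $\C$,
$$K_1\to K_2\to\cdots\to K_s=G.$$
Each $K_j$ acts on $B=\C[G]$ by right translation. Fix a maximal torus $T_j$ and
positive roots for each $K_j$, and put $\Lambda=\bigoplus_jX(T_j)$. The isotypic
projections for the different groups commute, so
\begin{equation}\label{Bdec}
B=\bigoplus_\lambda B_\lambda,
\end{equation}
summed over the dominant $\lambda\in\Lambda$. A nonzero element of $B_\lambda$ is
\emph{pure} of weight $\lambda$, and $\supp f$ is the set of weights of the nonzero
components of $f$. A linear functional $h:\Lambda\to\R$ is \emph{admissible} if it
is non-negative on the positive roots of every $K_j$. It defines a valuation
$$v_h(f)=\max\{h(\lambda):\lambda\in\supp f\}.$$
Evaluation on highest weight vectors embeds the branching algebra of $K_1\to G$ in
$B$, and the filtrations of \cite{M1} are restrictions of the $v_h$.

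A \emph{branching datum} is a chain together with an injective algebra map
$A\to B$. We treat this map as an inclusion, and call the vectors $(v_h(Z_I))_I$ the
\emph{branching points} of the datum. The datum is \emph{graded} if every $A_r$ is
spanned by pure elements. This holds whenever the $A_r$ are multigraded components
of a branching algebra, as they are in \cite{M1}.

The definition makes no reference to trees. The groups are arbitrary, and they need
not preserve $A$. Our main result is that a tree is always present.

\begin{theorem}\label{main}
For every graded branching datum there is a unique tree $\tree$ such that the
nonzero spaces $A_r\cap B_\lambda$ are exactly the nonzero summands of
\eqref{treedec}. For every admissible $h$, the restriction of $v_h$ to $A$ is a
tree valuation of $\tree$.
\end{theorem}

Every tree valuation comes from a graded datum, see Example \ref{levi}. So the
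branching points of graded data are precisely the vectors \eqref{treepoint} with
all $\varphi_e$ concave. The grading hypothesis is what forces this.

\begin{theorem}\label{all}
Every $w\in\Trop$ is a branching point for a chain
$$T\subset SL_2(\C)^d\to GL_N(\C),$$
where $T$ is a maximal torus, and $A$ is embedded in the Pl\"ucker algebra of
$Gr_m(\C^N)$ by an injective linear map $\C^n\to\C^N$. If $w$ is rational, we can
take $d=1$.
\end{theorem}

The datum in Theorem \ref{all} is built from a realization of $w$, so the theorem
is not a combinatorial description of $\Trop$. In general no finite list of data
can replace it.

\begin{theorem}\label{finite}
If $m\ge3$ and $n\ge m+8$, then $\Trop$ is not covered by the branching points of
finitely many branching data.
\end{theorem}

We find the tree in Theorem \ref{main} inside the Casimir operator of the chain.
This is a second order differential operator on $A$, so it has one coefficient
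$a_{ij}$ for each pair of leaves, and we show that $-a$ satisfies the four point
condition. We then recover the whole decomposition from the eigenvalues of this
one operator on products.

Operators of this shape are familiar from the Gaudin model, where Aguirre, Felder
and Veselov \cite{AFV} parametrized the commuting families of maximal dimension by
stable rational curves. For another geometric source of the vectors
\eqref{treepoint}, see Caminata, Giansiracusa, Moon and Schaffler \cite{CGMS}. We
use neither result.

\section{Branching filtrations and Casimir operators}

In this section we fix a chain and study products in \eqref{Bdec}. Write
$\nu\le\lambda$ if $\lambda-\nu$ is a sum of positive roots, and let $V(\lambda)$
be the irreducible representation of $\prod K_j$ with highest weight $\lambda$.
For a Laurent polynomial $P$ with exponents in $\Lambda$, let $\deg_hP$ be the
maximum of $h$ on the exponents of $P$.

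Part (3) of the next proposition is in \cite{M1}, and for one group it goes back to
Popov \cite{P}. The proof by general translates follows an idea of Luna and Vust
\cite{LV}.

\begin{proposition}\label{psi}
There are a purely transcendental extension $F$ of $\C$ and an injective algebra
map $\Psi:B\to F[\Lambda]$ with the following properties.
\begin{enumerate}
\item If $f$ is pure of weight $\lambda$, then $\lambda$ is an exponent of
$\Psi(f)$, and all exponents of $\Psi(f)$ are weights of $V(\lambda)$.
\item The maximal elements of $\supp f$ are the maximal exponents of $\Psi(f)$.
Hence $v_h=\deg_h\circ\,\Psi$ for admissible $h$, and $v_h$ is a valuation.
\item The support of a product of pure elements has a greatest element, which is
the sum of their weights.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the function field of the rational variety $G\times\prod K_j$. Put
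$$\Psi(f)=f(g\,t_sk_s\cdots t_1k_1),\qquad g\in G,\ k_j\in K_j,\ t_j\in T_j,$$
viewed as a Laurent polynomial in the $t_j$. The coefficient of $t^\nu$ is
$$(\pi_{\nu_s}k_s\cdots\pi_{\nu_1}k_1f)(g),$$
where $\pi_{\nu_j}$ projects onto a weight space of $T_j$.

Suppose $f$ is pure of weight $\lambda$. For $i\le j$, the operators $k_i$ and
$\pi_{\nu_i}$ preserve the isotypic components of $K_j$. So the coefficient
vanishes unless each $\nu_j$ is a weight of $V(\lambda_j)$. A nonzero isotypic
vector has a translate with nonzero highest weight component. Choosing
$k_1,k_2,\ldots$ in turn, we see that the coefficient of $t^\lambda$ is nonzero.
This proves (1).

For general $f$, every exponent of $\Psi(f)$ lies below an element of $\supp f$. If
$\lambda$ is maximal in $\supp f$, only the component of weight $\lambda$
contributes to $t^\lambda$. This gives (2) and injectivity. Part (3) follows from
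(1) and (2), because $F$ is a field.
\end{proof}

\begin{lemma}\label{top}
Let $\gamma$ be a convex function on $\Lambda\otimes\R$ such that
$\gamma(\nu)\le\gamma(\lambda)$ whenever $\nu$ is a weight of $V(\lambda)$. For
nonzero $f_1,\ldots,f_k\in B$,
$$\max_{\supp(f_1\cdots f_k)}\gamma
=\max_{\lambda^i\in\supp f_i}\gamma(\lambda^1+\cdots+\lambda^k).$$
On the right we may require equal factors to have equal weights.
\end{lemma}

\begin{proof}
A dominant $\nu\le\lambda$ is a weight of $V(\lambda)$, so $\gamma$ is monotone on
dominant weights. The inequality $\le$ now follows from Proposition \ref{psi}(3).

For the other inequality we may take each $\lambda^i$ maximal in $\supp f_i$. Newton
polytopes add under multiplication, so $\sum\lambda^i$ lies in the Newton polytope
of $\Psi(f_1\cdots f_k)$. By convexity, $\gamma(\sum\lambda^i)\le\gamma(\nu)$ for
some exponent $\nu$ of this polynomial. Such a $\nu$ is a weight of $V(\lambda)$ for
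some $\lambda\in\supp(f_1\cdots f_k)$. The last assertion also follows from
convexity.
\end{proof}

Choose an invariant form on the Lie algebra of each $K_j$ which induces a positive
definite form on $X(T_j)\otimes\R$. Let $\Omega$ be the sum of the corresponding
Casimir operators. It is a sum of products of two derivations of $B$, and it acts
on $B_\lambda$ by
$$c(\lambda)=(\lambda,\lambda+2\rho),$$
where $2\rho$ is the sum of all positive roots. The function $c$ is strictly convex
and satisfies the hypothesis of Lemma \ref{top}. Moreover $c(\nu)<c(\lambda)$ for
dominant $\nu<\lambda$.

\begin{example}\label{levi}
Embed $A$ in $\C[GL_n]$ by the minors of the first $m$ rows. Given a tree, start
with the diagonal torus, adjoin the groups $GL(\C^{S_e})$ in order of size, and end
with $GL_n(\C)$. This chain of Levi subgroups is a graded datum. Its decomposition
is \eqref{treedec}, and its valuations are the tree valuations. For $S\subset[n]$,
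the Casimir operator of $GL(\C^S)$ and its eigenvalues are
\begin{equation}\label{cS}
\Omega_S=\sum_{i,j\in S}E_{ij}E_{ji},\qquad
c_S(\nu)=\sum_k\nu_k(\nu_k+|S|+1-2k).
\end{equation}

We write $\mu(I)$ for the label of $Z_I$; its partition at $e$ is
$(1^{|I\cap S_e|})$. The number $|I\cap S_e|$ ranges from
$k_e^-=\max\{0,m+|S_e|-n\}$ to $k_e^+=\min\{m,|S_e|\}$. By the interlacing rule, a
label in Pl\"ucker degree $d$ satisfies
\begin{equation}\label{range}
\mu_{e,k}=d\ \ (k\le k_e^-),\qquad \mu_{e,k}=0\ \ (k>k_e^+),\qquad
|\mu_e|=\sum_{i\in S_e}r_i .
\end{equation}
\end{example}

We will use three term Pl\"ucker relations to isolate one edge of a tree.

\begin{lemma}\label{edge}
Let $w$ be given by \eqref{treepoint}, with arbitrary real functions $\varphi_e$.
If $w\in\Trop$, then each $\varphi_e$ is concave on $[k_e^-,k_e^+]$. If $w=0$, then
each $\varphi_e$ is affine there.
\end{lemma}

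\begin{proof}
Let $k_e^-<k<k_e^+$. Choose leaves $i,i'\in S_e$ in different branches at one end of
$e$, and $j,j'\notin S_e$ in different branches at the other end. Choose a set $R$
of $m-2$ other leaves with $|R\cap S_e|=k-1$. Consider
$$w_{Rii'}+w_{Rjj'},\qquad w_{Rij}+w_{Ri'j'},\qquad w_{Rij'}+w_{Ri'j}.$$
Only $e$ divides the four leaves into two pairs, so the other edges contribute
equally to these sums. The last two sums are therefore equal, and the first
exceeds them by $\varphi_e(k-1)-2\varphi_e(k)+\varphi_e(k+1)$. For $w\in\Trop$ the
maximum occurs twice, so this number is at most zero. For $w=0$ it vanishes.
\end{proof}

\section{Graded branching data and trees}

In this section we prove Theorem \ref{main}. Fix a graded datum. The operator
$\Omega$ preserves every $A_r$. Each $Z_I$ spans a multigraded component, so it is
pure, say of weight $\lambda(I)$. We write $\Omega_{ij}$ for $\Omega_{\{i,j\}}$.

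\subsection{Finding the tree}

\begin{lemma}\label{shape}
There are $a_{ij}=a_{ji}\in\C$ such that, as an operator on $A$,
$\Omega-\sum_{i<j}a_{ij}\Omega_{ij}$ is a polynomial of degree at most two in
$E_{11},\ldots,E_{nn}$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the tangent bundle of the Grassmannian, and let $\mathcal E$ be the
bundle of $\C^*$-invariant vector fields on the punctured cone over it. The Euler
field gives an exact sequence $0\to\mathcal O\to\mathcal E\to\Theta\to0$, and
$H^0(\mathcal E)=\mathfrak{gl}_n$. The expression
$$\Gamma(f,g)=\Omega(fg)-f\,\Omega g-g\,\Omega f$$
is a symmetric biderivation of $A$ which preserves multidegree. It is therefore a
torus invariant section of $\Sym^2\mathcal E$.

In terms of the tautological bundles,
$$\Sym^2\Theta=(\Sym^2\mathcal S^*\otimes\Sym^2\mathcal Q)\oplus
({\textstyle\bigwedge^2}\mathcal S^*\otimes{\textstyle\bigwedge^2}\mathcal Q).$$
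By the Borel--Weil theorem, the sections of these summands form two non-isomorphic
irreducible representations. The image of $\Sym^2\mathfrak{gl}_n$ is a
subrepresentation which generates the bundle, so it is all of $H^0(\Sym^2\Theta)$.
The kernel of $\Sym^2\mathcal E\to\Sym^2\Theta$ is the product of $\mathcal E$ with
the Euler field. Hence $\Sym^2\mathfrak{gl}_n\to H^0(\Sym^2\mathcal E)$ is onto.

The torus invariants of $\Sym^2\mathfrak{gl}_n$ are spanned by the $E_{ij}E_{ji}$
and the $E_{ii}E_{jj}$. After subtracting a combination of the $\Omega_{ij}$ and
$E_{ii}E_{jj}$ from $\Omega$, we are left with a torus invariant derivation. This is
a combination of the $E_{ii}$.
\end{proof}

\begin{proposition}\label{four}
For distinct $i,j,k,l$, two of the numbers
$$s_x=a_{ij}+a_{kl},\qquad s_y=a_{ik}+a_{jl},\qquad s_z=a_{il}+a_{jk}$$
are equal, and the third exceeds them by a non-negative real number.
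\end{proposition}

\begin{proof}
Fix a set $R$ of $m-2$ other indices. Writing Pl\"ucker coordinates with
alternating indices, put
$$x=Z_{Rij}Z_{Rkl},\qquad y=Z_{Rik}Z_{Rlj},\qquad z=Z_{Ril}Z_{Rjk}.$$
These have the same multidegree $r$, and $x+y+z=0$. A regular loopless multigraph
on four vertices is a union of perfect matchings. So $C_d=A_{dr}$ is the space of
forms of degree $d$ on the plane $x+y+z=0$.

If $p$ or $q$ lies outside $\{i,j,k,l\}$, then one of $E_{pq},E_{qp}$ kills $C_d$,
and $\Omega_{pq}$ acts on $C_d$ by a scalar. On $C_1$, both $\Omega_{ij}$ and
$\Omega_{kl}$ act as $4+2\sigma_x$, where
$\sigma_x:(x,y,z)\mapsto(-x,-z,-y)$. Define $\sigma_y,\sigma_z$ cyclically. Then
\begin{equation}\label{C1}
\Omega|_{C_1}=\text{scalar}+2(s_x\sigma_x+s_y\sigma_y+s_z\sigma_z).
\end{equation}
These three reflections are traceless, and their only linear relation is
$\sigma_x+\sigma_y+\sigma_z=0$.

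Choose a basis $\ell,\ell'$ of $C_1$ consisting of pure elements, with weights
$\xi,\xi'$. If $\xi=\xi'$, then \eqref{C1} is scalar, and $s_x=s_y=s_z$. Otherwise,
choose an admissible $h$ which separates $\xi$ and $\xi'$, and order the basis so
that $h(\xi)<h(\xi')$. The elements $\ell^2,\ell\ell',\ell'^2$ have increasing
values under $v_h$. The components of $\ell^2$ lie in $C_2$ and have value at most
$v_h(\ell^2)$, so they are multiples of $\ell^2$. Thus $\ell^2$ is pure, and
$\Gamma(\ell,\ell)\in\C\ell^2$.

We now compute $\Gamma(\ell,\ell)$. Write $\ell=\alpha x+\beta y+\gamma z$. It
vanishes at the nonzero point
$$(x_0,y_0,z_0)=(\beta-\gamma,\ \gamma-\alpha,\ \alpha-\beta).$$
Both $E_{ij}$ and $E_{ji}$ kill $x$, and $(E_{ij}y)(E_{ji}y)=-yz$. So modulo
$\ell^2$, the contribution of $\Omega_{ij}$ to $\Gamma(\ell,\ell)$ is
$4(E_{ij}\ell)(E_{ji}\ell)=-4x_0^2\,yz$. The other five pairs follow by symmetry,
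and we obtain
\begin{equation}\label{symbol}
s_xx_0^2\,yz+s_yy_0^2\,zx+s_zz_0^2\,xy\in\C\ell^2 .
\end{equation}

Suppose $x_0y_0z_0\ne0$. Divide \eqref{symbol} by $xyz$. The function
$s_xx_0^2/x+s_yy_0^2/y+s_zz_0^2/z$ on the plane then has a critical point at
$(x_0,y_0,z_0)$. Its gradient there is $-(s_x,s_y,s_z)$, so $s_x=s_y=s_z$.

By symmetry, the remaining case is $x_0=0$. Then $\ell$ is a multiple of $x$, and
\eqref{symbol} says that $s_yz+s_zy$ is a multiple of $y+z$. So $s_y=s_z$, and
\eqref{C1} gives
$$c(\xi')-c(\xi)=4(s_x-s_y).$$
At least one of $y,z$ has support $\{\xi,\xi'\}$. It is a product of pure elements,
so $\xi$ and $\xi'$ are comparable by Proposition \ref{psi}(3). Hence $\xi<\xi'$,
and $s_x-s_y>0$.
\end{proof}

\begin{proposition}\label{casimir}
There are a tree $\tree$, numbers $\kappa_e>0$ for its internal edges, and a real
polynomial $q$ of degree at most two with $q(0)=0$, such that on every $A_r$
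$$\Omega=\sum_e\kappa_e\Omega_{S_e}+q(r).$$
\end{proposition}

\begin{proof}
Recall the four point theorem \cite{B,SS}. If real numbers $d_{ij}$ are such that
the largest of the three sums on each quartet occurs twice, then $d$ is the distance
function of a tree with positive internal lengths and real leaf lengths. By
Proposition \ref{four} this applies to $-\mathrm{Re}\,a$. It also applies to
$\mathrm{Im}\,a$, whose tree has no internal edge. Therefore
$$a_{ij}=u_i+u_j+\sum_{e\,:\ i,j\in S_e}\kappa_e,\qquad u_i\in\C,\ \kappa_e>0 .$$
Up to a quadratic polynomial in the $E_{ii}$, the last sum contributes
$\sum\kappa_e\Omega_{S_e}$ to $\Omega$.

The $u_j$ contribute only such a polynomial, because in Pl\"ucker degree $d$
\begin{equation}\label{char}
\sum_iE_{ij}E_{ji}=(d-m)E_{jj}+dm .
\end{equation}
Indeed, $V(d\omega_m)\otimes\C^n$ has two summands for $d>0$, and
$P=\sum E_{ij}\otimes E_{ji}$ acts on them by $d$ and $-m$. Equation \eqref{char} is
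a diagonal entry of $(P-d)(P+m)=0$. Finally, $q$ is real because $\Omega$ and
$\sum\kappa_e\Omega_{S_e}$ have real eigenvalues, and $q(0)=0$ because both kill
$1$.
\end{proof}

\subsection{Recovering the decomposition}

Distinct weights can have the same Casimir eigenvalue, so Proposition
\ref{casimir} does not yet identify the two decompositions. We will separate these
weights by taking products.

The eigenvalue of $\Omega$ on $A^\tree_\mu$ is
$$c_\tree(\mu)=\sum_e\kappa_ec_{S_e}(\mu_e)+q(r)
=\langle\mu,\mu\rangle+\varrho(\mu),$$
where $\langle\ ,\ \rangle$ is a symmetric bilinear form and $\varrho$ is linear.
For $0\ne f\in A_r$, let $\tau(f)$ be the largest eigenvalue of $\Omega$ which occurs
in $f$. We apply Lemma \ref{top} to the given chain with $\gamma=c$, and to the
chain of Example \ref{levi} with $\gamma=\sum\kappa_ec_{S_e}$. For nonzero
multihomogeneous $f_i$, this gives
\begin{equation}\label{twoways}
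\max\,c\Big(\sum p_i\lambda^i\Big)=\tau\Big(\prod f_i^{p_i}\Big)
=\max\,c_\tree\Big(\sum p_i\mu^i\Big).
\end{equation}
Here $\lambda^i$ runs over the weights of $f_i$, and $\mu^i$ runs over its labels.

\begin{lemma}\label{delta}
Let $\delta$ be the difference of two labels with the same multidegree.
\begin{enumerate}
\item If $\langle\delta,\mu(I)\rangle\ge0$ for all $I$, then $\varrho(\delta)\ge0$.
\item If $\langle\delta,\mu(I)\rangle=0$ for all $I$, then $\delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{range}, the entries $\delta_{e,k}$ vanish outside $k_e^-<k\le k_e^+$, and
they sum to zero for each $e$. Thus
$$\langle\delta,\mu(I)\rangle=\sum_e\kappa_e\sum_{k\le|I\cap S_e|}\delta_{e,k},
\qquad \varrho(\delta)=-2\sum_e\kappa_e\sum_kk\,\delta_{e,k}.$$

Draw $\tree$ in the plane, so that each $S_e$ is an arc in the cyclic order of the
leaves. Let $I$ run through the $n$ arcs of length $m$. The number $|I\cap S_e|$
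rises from $k_e^-$ to $k_e^+$ and falls back, taking each intermediate value exactly
twice. For $k_e^-<k\le k_e^+$, the number of these arcs with $|I\cap S_e|\ge k$ is
therefore a constant minus $2k$. So $\varrho(\delta)$ is the sum of
$\langle\delta,\mu(I)\rangle$ over the arcs, which proves (1).

In case (2), Lemma \ref{edge} shows that the partial sums of $\delta_e$ are affine
on $[k_e^-,k_e^+]$. They vanish at both ends, so $\delta_e=0$.
\end{proof}

\begin{proposition}\label{pure}
A pure element $f\in A_r$ has only one label.
\end{proposition}

\begin{proof}
Let $\lambda$ be the weight of $f$. For an exponent vector $u$, put
$\lambda(u)=\sum u_I\lambda(I)$ and $\mu(u)=\sum u_I\mu(I)$. Applying
\eqref{twoways} to $f^p\prod Z_I^{u_I}$ gives
$$c(p\lambda+\lambda(u))=\max_\mu c_\tree(p\mu+\mu(u))$$
for all non-negative integers $p,u_I$, where $\mu$ runs over the labels of $f$.
These points $(p,u)$ are Zariski dense. So one label $\mu_0$ of $f$ satisfies
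$c(p\lambda+\lambda(u))=c_\tree(p\mu_0+\mu(u))$ identically.

Let $\mu$ be any label of $f$. Put $\delta=\mu_0-\mu$ and
$\Delta=\langle\mu_0,\mu_0\rangle-\langle\mu,\mu\rangle$. The difference
\begin{align*}
D(p,u)&=c_\tree(p\mu_0+\mu(u))-c_\tree(p\mu+\mu(u))\\
&=p^2\Delta+p\,\varrho(\delta)+2p\langle\delta,\mu(u)\rangle
\end{align*}
is non-negative at all of these points. Hence $\Delta\ge0$ and
$\langle\delta,\mu(I)\rangle\ge0$ for all $I$, and Lemma \ref{delta}(1) gives
$\varrho(\delta)\ge0$. Since $f$ is an eigenvector of $\Omega$, we have $D(1,0)=0$.
It follows that $\Delta=\varrho(\delta)=0$. In particular
$c_\tree(2\mu)=c(2\lambda)$.

Let $g$ be the component of $f$ with label $\mu$. By \eqref{twoways} there is a
weight $\lambda'$ of $g$ with
$$c(\lambda+\lambda')=\tau(fg)\ge c_\tree(2\mu)=c(2\lambda).$$
We also have $c(2\lambda')\le\tau(g^2)=c_\tree(2\mu)=c(2\lambda)$. Strict convexity
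of $c$ forces $\lambda'=\lambda$. Since $\lambda$ is a weight of $g$, for every $I$
we get
$$c_\tree(\mu+\mu(I))=\tau(gZ_I)\ge c(\lambda+\lambda(I))=c_\tree(\mu_0+\mu(I)).$$
This says that $\langle\delta,\mu(I)\rangle\le0$. Lemma \ref{delta}(2) now gives
$\mu=\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pure}, each space $A_r\cap B_\lambda$ lies in one summand of
\eqref{treedec}. Suppose pure elements $f,f'$ of weights $\lambda,\lambda'$ have the
same label $\mu$. Applying \eqref{twoways} to $f^2$, $ff'$ and $f'^2$ gives
$$c(2\lambda)=c(\lambda+\lambda')=c(2\lambda')=c_\tree(2\mu),$$
so $\lambda=\lambda'$. The two decompositions therefore agree.

The tree is determined by \eqref{treedec}. In the notation of Proposition
\ref{four}, an edge separates $\{i,j\}$ from $\{k,l\}$ exactly when $\C x$ is a
summand, and a tree is determined by its quartets.

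Let $L(\mu)$ be the weight of the nonzero summand $A^\tree_\mu$. Multiply elements
with labels $\mu$ and $\mu'$, and take the component with the largest eigenvalue.
By Proposition \ref{psi}(3) for the two chains, it has label $\mu+\mu'$ and weight
$L(\mu)+L(\mu')$. So $L$ is additive.

For admissible $h$, the function $h\circ L$ thus has the form \eqref{treefun} for
some real $b_i$ and $\theta_{e,k}$. The vector $(v_h(Z_I))_I$ lies on $\Trop$, so
Lemma \ref{edge} shows that $\theta_{e,k}$ is weakly decreasing for
$k_e^-<k\le k_e^+$. By \eqref{range}, the other $\theta_{e,k}$ can be changed freely
if we adjust the $b_i$. We can therefore make each sequence weakly decreasing, and
$v_h|_A$ is a tree valuation.
\end{proof}

\section{General branching data}

In this section we drop the grading hypothesis and prove Theorems \ref{all} and
\ref{finite}. Both are related to the problem of parametrizing a tropical variety by
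tropicalized rational maps, studied by Draisma and Frenk \cite{DF}. The first step
below is a variant of their local parametrizations. The determinant map in the
second step is the one underlying the quantum Grassmannian, see \cite{SoS}.

\begin{proof}[Proof of Theorem \ref{all}]
We first realize $w$ by a polynomial matrix. Let $Y^\circ$ be the open part of the
affine cone over $Gr_m(\C^n)$ where all $Z_I$ are nonzero. Choose a smooth projective
compactification $Y$ with simple normal crossings boundary. By the fundamental
theorem of tropical geometry, $w_I=-\ord Z_I$ at a point of $Y^\circ$ over a valued
field extension of $\C$, where $\ord$ is trivial on $\C$.

This point has a center on $Y$. Let $\zeta_1,\ldots,\zeta_d$ be local equations of
the boundary components through the center. Each $Z_I$ is a unit times a Laurent
monomial $\zeta^{\alpha_I}$ there. Hence
$$w_I=-\alpha_I\cdot\eta,\qquad \eta_k=\ord\zeta_k>0 .$$
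If $d=0$, we add an unused variable. Restrict to a formal transversal slice at a
general closed point of the center. Using a standard chart of the Grassmannian, we
obtain an $m\times n$ matrix over $\C[[\zeta]][(\zeta_1\cdots\zeta_d)^{-1}]$ whose
minors are the $\zeta^{\alpha_I}$ times units of $\C[[\zeta]]$. If $w$ is rational,
the equations $w_I=-\alpha_I\cdot\eta$ have a positive rational solution, and
substituting powers of one variable reduces us to $d=1$.

Let $\ord_\eta$ denote the least $\eta$-weight of a term. Multiply the matrix by a
monomial to clear denominators, and truncate it in high degree. Since all $\eta_k$
are positive, we get a polynomial matrix $P$ whose minors satisfy
$$-\ord_\eta P_I=w_I+\text{constant}.$$
Adding distinct high powers of $\zeta_1$ along the first row preserves this
equation, and makes the columns linearly independent over $\C$.

Next we build the chain. Let $V_D$ be the space of polynomials of degree at most
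$D$ in each variable. It is an irreducible representation of $K=SL_2(\C)^d$, in which
$\zeta^\alpha$ has $T$-weight $2\alpha-(D,\ldots,D)$. For large $D$, the columns
$u_1,\ldots,u_n$ of $P$ are independent vectors of $W=V_D\otimes\C^m$. Put
$G=GL(W)$. The inclusion $\C^n\to W$ embeds $A$ in the Pl\"ucker algebra of
$Gr_m(\C^N)$ inside $\C[G]$, where $N=\dim W$. Under this embedding $Z_I$ becomes
$u_I=\bigwedge_{i\in I}u_i\in\bigwedge^mW$.

The determinant is a $K$-equivariant map
$${\textstyle\bigwedge^m}(V_D\otimes\C^m)\to V_{mD},\qquad u_I\mapsto P_I .$$
The greatest weight of the source is $(mD,\ldots,mD)$, and it has multiplicity one.
So this map is the projection onto the highest isotypic component. That component
of $u_I$ is nonzero, and it has the same $T$-weights as $P_I$.

Define $h$ by $\nu\mapsto-\frac12\eta\cdot\nu$ for $T$, by
$\lambda\mapsto C\sum_k\lambda_k$ for $K$, and by a multiple of the sum of the
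coordinates for $G$. It is admissible for $C\ge0$. When $C$ is large, the maximum
defining $v_h(Z_I)$ is attained in the highest isotypic component of $K$. Therefore
$$v_h(Z_I)=-\ord_\eta P_I+\text{constant}=w_I+\text{constant}.$$
All $Z_I$ have the same $G$-weight $\omega_m$, so we can choose the functional for
$G$ to cancel the constant.
\end{proof}

For Theorem \ref{finite} we need the rank three matroid $M_0$ on $\Z/11$ whose
non-bases are the three element sets with sum zero. Borisov and Roulleau \cite{BR}
show that its complex realizations, up to projective equivalence, form a nonempty
open subset $E$ of the modular curve $X_1(11)$. This curve has genus one.

\begin{proof}[Proof of Theorem \ref{finite}]
Add $m-3$ coloops and $n-m-8$ loops to $M_0$, and call the result $M$. The generic
point of $E$ gives an $m\times n$ matrix $P_0$ over $\C(E)$ which realizes $M$.
Ratios of coordinates in a projective frame are Laurent monomials of multidegree
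zero in the nonzero minors. So some such monomial $\chi=\prod Z_I^{\chi_I}$ is
nonconstant on $E$. Choose a place $\ord$ of $\C(E)$ with $\ord\chi\ne0$.

Let $P=P_0+tP_1$, where $P_1$ is a complex matrix with no vanishing maximal minor.
Write the lowest term of $P_I$ as $c_It^{-w_I}$, and put $u_I=-\ord c_I$. Then
$w_I\le0$, with equality exactly for the bases of $M$, and $\sum\chi_Iu_I\ne0$. The
valuation $\sum c_kt^k\mapsto\max_k(-k-\epsilon\ord c_k)$ shows that
$w+\epsilon u\in\Trop$ for all small $\epsilon\ge0$.

Suppose finitely many data cover $\Trop$. For each datum, the admissible functionals
are a finite union of closed polyhedral cones on which $h\mapsto(v_h(Z_I))_I$ is
linear. The images of these cones are closed. One image contains $w+\epsilon u$ for
a sequence $\epsilon\to0$, so it contains $w$ too. We can thus choose $h_0,h_1$ in
one cone, with images $w$ and $w+\epsilon u$ for some $\epsilon>0$.

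Let $Q_I\in F[\Lambda]$ be the part of $\Psi(Z_I)$ of highest $h_0$-degree.
Differentiating along the segment from $h_0$ to $h_1$, and using Proposition
\ref{psi}(2), we find
\begin{equation}\label{slope}
\deg_{h_1-h_0}Q_I=\epsilon u_I .
\end{equation}
Now take the parts of $h_0$-degree zero in the Pl\"ucker relations among the
$\Psi(Z_I)$. They show that the vector with entries $Q_I$ on the bases of $M$, and
zero elsewhere, satisfies the Pl\"ucker relations. This vector realizes $M$ over
the fraction field of $F[\Lambda]$, which is purely transcendental over $\C$.

A rational map from affine space to a curve of genus one is constant, so
$\prod Q_I^{\chi_I}\in\C^*$. But by \eqref{slope} this element has
$(h_1-h_0)$-degree $\epsilon\sum\chi_Iu_I\ne0$, a contradiction.
\end{proof}

\section{Examples}

For $m=2$ every point of the tropical Grassmannian has the form \eqref{treepoint},
so graded data already give everything. The difference between Theorems \ref{main}
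and \ref{all} first appears for $Gr_3(\C^6)$. Let $w_I=-1$ for
$I=123,145,246,356$, and let $w_I=0$ otherwise.

Consider the three term relations on the leaves $2,3,4,5$. With common index $1$,
the term of strictly smallest weight is $Z_{123}Z_{145}$. With common index $6$, it
is $Z_{246}Z_{356}$. If $w$ had the form \eqref{treepoint}, the tree would need one
edge separating $\{2,3\}$ from $\{4,5\}$ and another separating $\{2,4\}$ from
$\{3,5\}$. This is impossible. By Theorem \ref{main}, no graded datum produces $w$,
whatever groups are used.

To produce $w$ without the grading, take
$$P=\begin{pmatrix}1&0&1&0&1&0\\-1&1&0&1&0&0\\0&-1&-1&0&0&1\end{pmatrix}
+\zeta P_1,$$
with $P_1$ a general complex matrix. The four listed minors vanish to order one at
$\zeta=0$, and the others do not vanish there. The columns form a basis of
$V_1\otimes\C^3=\C^6$. The proof of Theorem \ref{all} exhibits $w$ as a branching
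point for
$$T\subset SL_2(\C)\subset GL_6(\C),$$
using the decomposition $\bigwedge^3\C^6=V_3\oplus V_1^{\oplus8}$.

\begin{thebibliography}{CGMS}

\bibitem[AFV]{AFV} L. Aguirre, G. Felder and A. Veselov, \emph{Gaudin subalgebras
and stable rational curves}, Compos. Math. 147 (2011).

\bibitem[BR]{BR} L. Borisov and X. Roulleau, \emph{Modular curves $X_1(n)$ as moduli
spaces of point arrangements and applications}, arXiv preprint (2024).

\bibitem[B]{B} P. Buneman, \emph{A note on the metric properties of trees},
J. Combin. Theory Ser. B 17 (1974).

\bibitem[CGMS]{CGMS} A. Caminata, N. Giansiracusa, H.-B. Moon and L. Schaffler,
\emph{Point configurations, phylogenetic trees, and dissimilarity vectors},
Proc. Natl. Acad. Sci. USA 118 (2021).

\bibitem[C]{C} F. Cools, \emph{On the relation between weighted trees and tropical
Grassmannians}, J. Symbolic Comput. 44 (2009).

\bibitem[DF]{DF} J. Draisma and B. Frenk, \emph{Tropically unirational varieties},
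Contemp. Math. 589 (2013).

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory: a first
course}, Springer, 1991.

\bibitem[G]{G} B. Iriarte Giraldo, \emph{Dissimilarity vectors of trees are
contained in the tropical Grassmannian}, Electron. J. Combin. 17 (2010).

\bibitem[LV]{LV} D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. 58 (1983).

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical
geometry}, Amer. Math. Soc., 2015.

\bibitem[M1]{M1} C. Manon, \emph{Dissimilarity maps on trees and the representation
theory of $SL_m(\C)$}, J. Algebraic Combin. 33 (2011).

\bibitem[M2]{M2} C. Manon, \emph{Dissimilarity maps on trees and the representation
theory of $GL_n(\C)$}, Electron. J. Combin. 19 (2012).

\bibitem[PS]{PS} L. Pachter and D. Speyer, \emph{Reconstructing trees from subtree
weights}, Appl. Math. Lett. 17 (2004).

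\bibitem[P]{P} V. L. Popov, \emph{Contraction of the actions of reductive algebraic
groups}, Mat. Sb. 130 (1986).

\bibitem[SoS]{SoS} F. Sottile and B. Sturmfels, \emph{A sagbi basis for the quantum
Grassmannian}, J. Pure Appl. Algebra 158 (2001).

\bibitem[SS]{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian},
Adv. Geom. 4 (2004).

\end{thebibliography}

\end{document}
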